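\documentclass{amsart}

\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cl}{\mathrm{cl}}

\title{Wallman Duality via Extension of Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Bice--Kubi\'s duality between subfit round $\vee$-semilattices and relatively compact $T_1$ $\cup$-subbases of locally closed compact spaces.  Both faithfulness and compactness are obtained from a single extension theorem for ideals.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Motivation}

Wallman \cite{Wallman} showed that a compact $T_1$ space is determined by the order on any lattice basis, and he identified the lattices that occur.  Bice and Kubi\'s found that one can do without both meets and a maximum.  Their main theorem \cite[Theorem 7.9]{BK} says that relatively compact $T_1$ $\cup$-subbases of locally closed compact spaces are, up to isomorphism, exactly the subfit round $\vee$-semilattices, and that the space can be rebuilt as the spectrum of the semilattice.

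The difficulty lies in showing that the spectrum of an abstract semilattice has enough points.  In \cite{BK} this takes two constructions.  The first shows that the representation is faithful (7.4, in the numbering there).  The second (5.8) produces points in the closure of a given subbasic set, and depends on a calculus for far sets and the rather below relation (4.6, 5.2, 5.3, 5.6, 5.7).  Intersections, closures and closed containment are then described in terms of the order (7.5--7.7), and compactness finally follows from Alexander's subbasis lemma (7.8).

Our observation is that one need not control where the points lie.  A subbasic set is relatively compact as soon as its ultrafilters converge \emph{somewhere}, and for this it is enough that every proper ideal lies in a maximal one.  The first construction, separated from subfitness and applied to arbitrary ideals, gives exactly that.  Compact closures follow because closed subsets of relatively compact sets are compact.  The second construction, its supporting calculus and the order theoretic description of closures can therefore all be dropped.  We also find that the spectrum of a round semilattice is locally closed compact whether or not it is subfit.

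We work with maximal ideals, as do Delzell, Ighedo and Madden \cite{DIM}.  They prove the duality for semilattices with a maximum, and also represent certain semilattices without one on $T_1$ spaces that need not be compact.  Other borrowed ideas are credited where they appear.  The only results we use without proof are the Kuratowski--Zorn lemma and the ultrafilter lemma.

\subsection*{Outline}

In \S\ref{Ideals} we prove the extension theorem.  In \S\ref{Spectrum} we relate extension of ideals to relative compactness, and in \S\ref{Closures} we pass to compact closures.  Subfitness first appears in \S\ref{Subfitness}, where the extension theorem yields faithfulness and hence the duality, Theorem \ref{Duality}.  Like \cite[Theorem 7.9]{BK}, this is a statement about objects; we do not revisit the morphisms introduced afterwards in \cite[\S8]{BK}.

\section{Ideals}\label{Ideals}

Throughout, $S$ denotes a $\vee$-semilattice, that is, a non-empty poset with binary joins.  It need not have a minimum or a maximum.

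\begin{dfn}
An \emph{ideal} is a non-empty $I\subseteq S$ such that, for all $p,q\in S$,
\[\tag{Ideal}p\vee q\in I\qquad\Leftrightarrow\qquad p\in I\text{ and }q\in I.\]
It is \emph{maximal} if it is maximal among proper ideals, and \emph{$p$-maximal} if it is maximal among ideals omitting $p$.
\end{dfn}

A maximal ideal is $p$-maximal for each $p$ it omits.  By Kuratowski--Zorn, any ideal omitting $p$ extends to a $p$-maximal ideal.  If $M$ is $p$-maximal then
\begin{equation}\label{Adjoin}
g\notin M\qquad\Rightarrow\qquad\exists m\in M\ (p\leq m\vee g),
\end{equation}
because $\{s\in S:\exists m\in M\ (s\leq m\vee g)\}$ is then an ideal strictly containing $M$.

The following notions are from \cite{BK}.  They are meant to express that $F$ has empty intersection and that the closure of $p$ lies in $q$.

\begin{dfn}
A non-empty finite $F\subseteq S$ is \emph{far} if, for all $p,q\in S$,
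\[\tag{Far}\forall f\in F\ (p\leq q\vee f)\qquad\Rightarrow\qquad p\leq q.\]
We say $p$ is \emph{rather below} $q$, written $p\prec q$, if
\begin{equation}\label{Rather}
\forall s\nleq q\ \exists\text{ finite }F\subseteq S\ (F\cup\{p\}\text{ is far and }\forall f\in F\ (s\leq f\vee q)).
\end{equation}
We say $S$ is \emph{round} if each element is rather below some element.
\end{dfn}

\begin{prp}\label{MeetsFar}
A $p$-maximal ideal $M$ meets every far set $F$.
\end{prp}

\begin{proof}
Otherwise \eqref{Adjoin} gives, for each $f\in F$, some $m_f\in M$ with $p\leq m_f\vee f$.  Their join $m\in M$ satisfies $p\leq m\vee f$ for all $f\in F$.  As $F$ is far, $p\leq m$ and so $p\in M$, a contradiction.
\end{proof}

The next result supplies all the points we will need.

\begin{thm}[Extension]\label{Extension}
If $p\prec q$ then every ideal omitting $p$ lies in a maximal ideal omitting $q$.  In particular, if $S$ is round then
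\begin{equation}\label{Krull}\tag{Krull}
\text{every proper ideal of $S$ lies in a maximal ideal}.
\end{equation}
\end{thm}

\begin{proof}
Extend the given ideal to a $p$-maximal ideal $M$.  We claim that
\[\forall s\in S\ \exists m\in M\ (s\leq m\vee q).\]
If $s\leq q$, any $m\in M$ will do.  If not, take $F$ as in \eqref{Rather}.  By Proposition \ref{MeetsFar}, $M$ meets $F\cup\{p\}$.  As $p\notin M$, we can take $m\in M\cap F$.

By the claim, an ideal containing $M$ is proper precisely when it omits $q$.  So $M$ omits $q$, and any $q$-maximal ideal extending $M$ is maximal.
\end{proof}

\begin{rmk}
Proposition \ref{MeetsFar} is the ideal form of \cite[Propositions 4.4 and 4.5]{BK}, and the two successive extensions occur, for a principal ideal, within the proof of \cite[Proposition 7.4]{BK}.  The claim says that $q$ is a maximum modulo $M$, so the last step is the classical argument that a proper modular ideal of a ring lies in a maximal ideal (see \cite{Jacobson}).
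\end{rmk}

\section{The Spectrum}\label{Spectrum}

\begin{dfn}
Let $X$ be a topological space.
\begin{enumerate}
\item A \emph{$\cup$-subbasis} of $X$ is a subbasis closed under binary unions.
\item A family of subsets of $X$ is \emph{$T_1$} if, whenever $a,b\subseteq X$ are disjoint and have at most one point each, some member contains $a$ and misses $b$.
\item A set $R\subseteq X$ is \emph{relatively compact} if each open cover of $X$ has a finite subfamily covering $R$.  A family is relatively compact if its members are.
\item $X$ is \emph{locally closed compact} if it is covered by the interiors of its closed compact subsets.
\end{enumerate}
\end{dfn}

As $a$ and $b$ may be empty, a $T_1$ family is non-empty, covers $X$ and has empty intersection.

\begin{dfn}
The \emph{spectrum} $\widehat{S}$ is the set of maximal ideals of $S$, with the topology generated by the sets
\[\widehat{S}_p=\{M\in\widehat{S}:p\notin M\}\qquad(p\in S).\]
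\end{dfn}

The points used in \cite{BK}, the proper minimal non-empty grills, are just the complements of the maximal ideals, so this is the same space.  Maximal ideals are non-empty, proper and pairwise incomparable, and
\begin{equation}\label{Unions}
\widehat{S}_{p\vee q}=\widehat{S}_p\cup\widehat{S}_q.
\end{equation}
Hence $(\widehat{S}_p)_{p\in S}$ is always a $T_1$ $\cup$-subbasis, and $\widehat{S}$ is always a $T_1$ space.

For relative compactness we adapt the usual ultrafilter proof of Alexander's lemma.

\begin{prp}\label{RelativelyCompact}
If $S$ satisfies \eqref{Krull} then each $\widehat{S}_p$ is relatively compact.
\end{prp}

\begin{proof}
Suppose $\mathcal{C}$ is an open cover of $\widehat{S}$ with no finite subfamily covering $\widehat{S}_p$.  Then some ultrafilter $\mathcal{U}$ on $\widehat{S}$ contains $\widehat{S}_p$ and the complement of every member of $\mathcal{C}$.  The set
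\[I=\{s\in S:\widehat{S}_s\notin\mathcal{U}\}\]
omits $p$ and, by \eqref{Unions}, is either an ideal or empty.  So $I\subseteq M$ for some $M\in\widehat{S}$, by \eqref{Krull} in the first case and because $\widehat{S}_p\neq\emptyset$ in the second.  If $M\in\widehat{S}_s$ then $s\notin I$, so $\widehat{S}_s\in\mathcal{U}$.  Thus $\mathcal{U}$ contains every subbasic neighbourhood of $M$, and hence every neighbourhood of $M$.  One of these belongs to $\mathcal{C}$, a contradiction.
\end{proof}

Conversely, relative compactness implies \eqref{Krull}, and the same argument recovers the space, as in \cite[Theorem 2.6]{BK}.

\begin{prp}\label{Recovery}
If $S$ is a relatively compact $T_1$ $\cup$-subbasis of $X$, ordered by inclusion, then $S$ satisfies \eqref{Krull} and
\[x\mapsto I_x=\{s\in S:x\notin s\}\]
is a homeomorphism from $X$ onto $\widehat{S}$ taking each $p\in S$ onto $\widehat{S}_p$.
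\end{prp}

\begin{proof}
As $S$ is $T_1$, each $I_x$ is a proper ideal, and $I_x\subseteq I_y$ only when $x=y$.  If an ideal $I$ covers $X$ then, by relative compactness, each $s\in S$ is contained in a finite union of members of $I$, so $I=S$.  Every proper ideal therefore lies in some $I_x$.  As the $I_x$ are pairwise incomparable, they are exactly the maximal ideals.  So \eqref{Krull} holds and $x\mapsto I_x$ is a bijection onto $\widehat{S}$.  It takes each $p\in S$ onto $\widehat{S}_p$, hence a subbasis onto a subbasis, and is thus a homeomorphism.
\end{proof}

\section{Closures}\label{Closures}

We now match roundness with local closed compactness.

\begin{prp}\label{Closure}
If $p\prec q$ then $\cl(\widehat{S}_p)\subseteq\widehat{S}_q$.
\end{prp}

\begin{proof}
Let $M\in\widehat{S}\setminus\widehat{S}_q$, so $q\in M$, and pick $s\notin M$.  Then $s\nleq q$, so we can take $F$ as in \eqref{Rather}.  No $f\in F$ lies in $M$, since $s\leq f\vee q$.  Thus $\bigcap_{f\in F}\widehat{S}_f$ is a neighbourhood of $M$.  It misses $\widehat{S}_p$, because every maximal ideal meets $F\cup\{p\}$, by Proposition \ref{MeetsFar}.
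\end{proof}

\begin{thm}\label{Compact}
If $S$ is round then each $\widehat{S}_p$ is relatively compact and has compact closure.  In particular, $\widehat{S}$ is locally closed compact.
\end{thm}

\begin{proof}
Relative compactness follows from Theorem \ref{Extension} and Proposition \ref{RelativelyCompact}.  Given $p$, take $q$ with $p\prec q$.  Any open cover of $\cl(\widehat{S}_p)$ becomes a cover of $\widehat{S}$ when we add $\widehat{S}\setminus\cl(\widehat{S}_p)$.  Finitely many of these sets cover $\widehat{S}_q$, which contains $\cl(\widehat{S}_p)$, by Proposition \ref{Closure}.  Discarding the added set leaves a finite subcover of $\cl(\widehat{S}_p)$.
\end{proof}

The converse is a direct covering argument, as in \cite[Proposition 5.11]{BK}.

\begin{prp}\label{Round}
If $S$ is a relatively compact $T_1$ $\cup$-subbasis of $X$ and $p,q\in S$ then
\[\cl(p)\subseteq q\qquad\Rightarrow\qquad p\prec q.\]
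If $X$ is also locally closed compact then $S$ is round.
\end{prp}

\begin{proof}
The sets $\bigcap F$, for non-empty finite $F\subseteq S$, form a basis of $X$.  This basis is closed under binary unions, as
\[\bigcap E\cup\bigcap F=\bigcap\{e\cup f:e\in E\text{ and }f\in F\}.\]
If $\cl(p)\subseteq q$ then $X$ is covered by $q$ and the basic sets missing $p$.  Given $s\in S$ with $s\nsubseteq q$, relative compactness thus yields a single basic set $\bigcap F$ missing $p$ with $s\subseteq q\cup\bigcap F$.  Now $F\cup\{p\}$ has empty intersection.  It is therefore far, for if $a\subseteq b\cup f$ for all $f\in F\cup\{p\}$ then $a\setminus b$ lies in that intersection.  So $p\prec q$.

If $X$ is locally closed compact then any $p\in S$ is covered by the interiors of finitely many closed compact sets.  The union of these closed compact sets contains $\cl(p)$ and, being compact, lies in some $q\in S$.  Hence $p\prec q$.
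\end{proof}

\section{Subfitness}\label{Subfitness}

It remains to see when $p\mapsto\widehat{S}_p$ is an order embedding.

\begin{dfn}
We say $S$ is \emph{subfit} if, for all $p,q\in S$,
\[\tag{Subfit}p\nleq q\qquad\Rightarrow\qquad\forall p'\geq p\ \exists q'\geq q\ (p'\leq p\vee q'\text{ and }p'\nleq q').\]
\end{dfn}

The definition in \cite{BK} also includes the reverse implication, which always holds, as one sees by taking $p'=p$.

\begin{prp}\label{Faithful}
A round $\vee$-semilattice $S$ is subfit if and only if, for all $p,q\in S$,
\begin{equation}\label{Separation}\tag{Separation}
p\nleq q\qquad\Rightarrow\qquad\exists M\in\widehat{S}\ (q\in M\text{ and }p\notin M).
\end{equation}
\end{prp}

\begin{proof}
Suppose $S$ is subfit and $p\nleq q$.  Take $r$ with $p\prec r$.  Subfitness with $p'=p\vee r$ gives $q'\geq q$ with $p\vee r\leq p\vee q'$ and $p\vee r\nleq q'$.  These force $p\nleq q'$, so Theorem \ref{Extension} extends the ideal $\{s\in S:s\leq q'\}$ to a maximal ideal $M$ omitting $r$.  Then $q\in M$, while $p\notin M$ because $r\leq p\vee q'$.

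Conversely, suppose $p\nleq q$ and $M$ is as in \eqref{Separation}.  For any $p'\geq p$, the ideal $M$ is $p'$-maximal, so \eqref{Adjoin} gives $m\in M$ with $p'\leq m\vee p$.  Then $q'=m\vee q$ satisfies $p'\leq p\vee q'$, and $p'\nleq q'$ because $q'\in M$.
\end{proof}

Putting these results together, we obtain \cite[Theorem 7.9]{BK}.

\begin{thm}[Bice--Kubi\'s]\label{Duality}\
\begin{enumerate}
\item Let $S$ be a relatively compact $T_1$ $\cup$-subbasis of a locally closed compact space $X$.  Then $S$ is a subfit round $\vee$-semilattice, and $x\mapsto I_x$ is a homeomorphism from $X$ onto $\widehat{S}$ taking each $p\in S$ onto $\widehat{S}_p$.
\item Let $S$ be a subfit round $\vee$-semilattice.  Then $\widehat{S}$ is a locally closed compact $T_1$ space, and $p\mapsto\widehat{S}_p$ is an isomorphism from $S$ onto a relatively compact $T_1$ $\cup$-subbasis of $\widehat{S}$, whose members all have compact closure.
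\end{enumerate}
\end{thm}

\begin{proof}\
\begin{enumerate}
\item The homeomorphism is given by Proposition \ref{Recovery} and roundness by Proposition \ref{Round}.  If $x\in p\setminus q$ then $I_x$ witnesses \eqref{Separation}, so $S$ is subfit, by Proposition \ref{Faithful}.
\item By \eqref{Unions} and Proposition \ref{Faithful}, $p\mapsto\widehat{S}_p$ preserves joins and reflects the order.  It is thus an isomorphism onto the $T_1$ $\cup$-subbasis $(\widehat{S}_p)_{p\in S}$.  The compactness assertions are Theorem \ref{Compact}.\qedhere
\end{enumerate}
\end{proof}

The description of $\prec$ in \cite[Proposition 7.7]{BK}, which was a step towards the duality there, is now a consequence of it.  Indeed, if $S$ is subfit and round then Proposition \ref{Round} applies to the isomorphic copy $(\widehat{S}_p)_{p\in S}$, and together with Proposition \ref{Closure} gives
\[p\prec q\qquad\Leftrightarrow\qquad\cl(\widehat{S}_p)\subseteq\widehat{S}_q.\]

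\begin{rmk}
Propositions \ref{RelativelyCompact} and \ref{Recovery} do not involve roundness.  They show that an arbitrary $\vee$-semilattice is isomorphic to a relatively compact $T_1$ $\cup$-subbasis of some space exactly when it satisfies \eqref{Krull} and \eqref{Separation}.  (The latter condition is studied in \cite{DIM} in connection with ideal conjunctivity.)  This is one answer to \cite[Question 2.7]{BK}, although it quantifies over ideals and so does not provide a finitary substitute for roundness.
\end{rmk}

\begin{thebibliography}{DIM21}

\bibitem[BK20]{BK}
Tristan Bice and Wies\l aw Kubi\'s.
\newblock Wallman duality for semilattice subbases, 2020.
\newblock arXiv:2002.05943.

\bibitem[DIM21]{DIM}
Charles~N. Delzell, Oghenetega Ighedo, and James~J. Madden.
\newblock Conjunctive join-semilattices.
\newblock \emph{Algebra Universalis}, 82, 2021.
\newblock arXiv:2006.03705.

\bibitem[Jac56]{Jacobson}
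Nathan Jacobson.
\newblock \emph{Structure of Rings}.
\newblock American Mathematical Society, 1956.

\bibitem[Wal38]{Wallman}
Henry Wallman.
\newblock Lattices and topological spaces.
\newblock \emph{Ann. of Math. (2)}, 39(1):112--126, 1938.

\end{thebibliography}

\end{document}
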